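\documentclass[reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\cov}{\operatorname{cov}}

\title[Nowhere dense sets in closures of discrete sets]
{Nowhere dense sets in closures of discrete sets: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Juh\'asz, Soukup and Szentmikl\'ossy proved that if $S$ is dense in a regular
countably compact space, then every countable nowhere dense set of points of
countable tightness lies in the closure of a countable discrete subset of $S$.
We prove this theorem directly from the definitions, by one diagonalization.

The same approach simplifies and strengthens two of their other results.
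A regular space $X$ in which countable discrete sets have compact closures is
$\omega$-bounded under either of the following assumptions:
\begin{itemize}
\item its Lindel\"of degree is less than $\mathfrak d$;
\item its tightness satisfies $t(X)^+<\mathfrak b$.
\end{itemize}
\end{abstract}

\maketitle

\section{Introduction}

This note is a companion to \cite{JSS}, where Juh\'asz, Soukup and
Szentmikl\'ossy compared several weakenings of $\omega$-boundedness. We shall
be concerned with two of them.

\begin{definition}
A space is \emph{$\omega$-bounded} if all its countable subsets have compact
closures. It is \emph{$\omega D$-bounded} if this holds for the countable
discrete subsets, and \emph{$\omega N$-bounded} if it holds for the countable
nowhere dense subsets.
\end{definition}

Throughout, ``space'' means $T_1$ space, and enumerations may have repetitions.
We write $t(x,X)=\omega$ if every set with $x$ in its closure has a countable
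subset with $x$ in its closure. The tightness $t(X)$ and the Lindel\"of degree
$L(X)$ are taken to be infinite cardinals. Recall that a space is countably
compact iff every sequence in it has a cluster point. An $\omega D$-bounded
space has no infinite closed discrete subset, so it is countably compact.

The central result of \cite{JSS} on these properties is its theorem 4.4,
restated below as theorem \ref{main}. The proof in \cite{JSS} takes a maximal
disjoint family of open sets and forms the ideal of countable sets that meet
each member of the family finitely. One lemma shows that this is a $P$-ideal,
and a second studies the derived sets of its members. The $P$-ideal property is
then applied twice, first to reach one point of the given nowhere dense set $A$
and then to reach all of them.

Our proof needs neither the disjoint family, nor the ideal, nor the two lemmas.
We use tightness at the outset to make the dense set countable. After that, one
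decreasing sequence of neighbourhoods of $A$ takes care of discreteness, and
one diagonal set reaches all of $A$.

Some ingredients are old. Applying tightness to a set of cluster points is the
idea of lemma 4.3 of \cite{JSS}. Together with the diagonal choice of finite
sets, it is also the familiar way to prove the theorem of Arhangel'skii and
Bella \cite{AB} that regular, countably compact, countably tight spaces have
countable fan-tightness. Dow and Hern\'andez-Guti\'errez \cite[2.4]{DH} obtain
discrete sets by exhausting a countable dense set with an increasing sequence
of neighbourhoods, which is the complementary form of our device. None of these
results is assumed below.

\section{On countable nowhere dense sets}

We can turn to the theorem without any preparation.

\begin{theorem}[{\cite[4.4]{JSS}}]\label{main}
Let $S$ be a dense subset of a regular countably compact space $X$. If
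$A\subset X$ is countable and nowhere dense, and $t(a,X)=\omega$ for each
$a\in A$, then $A\subset\overline D$ for some countable discrete $D\subset S$.
\end{theorem}

\begin{proof}
We may assume $A\ne\emptyset$. As $A$ is countable and its points have
countable tightness,
\begin{equation}\tag{$*$}
\text{if } A\subset\overline B, \text{ then } A\subset\overline C
\text{ for some countable } C\subset B.
\end{equation}
The set $S\setminus\overline A$ is dense, so $(*)$ gives
$T=\{t_n:n<\omega\}\subset S\setminus\overline A$ with $A\subset\overline T$.
By regularity, there are open sets $V_0\supset V_1\supset\cdots$ that include
$A$ and satisfy $t_n\notin\overline{V_n}$.

For each open set $W$ that meets $A$, pick points
$$x^W_n\in T\cap W\cap V_n\qquad(n<\omega)$$
and a cluster point $y^W$ of this sequence. Since $y^W\in\overline W$, every
closed neighbourhood of a point of $A$ contains some $y^W$. So, by regularity,
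$A$ lies in the closure of the set of all the $y^W$. By $(*)$, there are
$W_0,W_1,\dots$ with $A\subset\overline{\{y^{W_k}:k<\omega\}}$. Put
$$D=\{x^{W_k}_n:k\le n<\omega\}\subset T.$$

For each $k$, the set $D$ contains a tail of the $k$-th sequence, so
$y^{W_k}\in\overline D$. Hence $A\subset\overline D$. For each $m$, a point of
$D\setminus V_m$ is some $x^{W_k}_n$ with $k\le n<m$. So the neighbourhood
$X\setminus\overline{V_m}$ of $t_m$ meets $D$ in a finite set, and hence $D$ is
discrete.
\end{proof}

The two consequences drawn in \cite[4.5 and 4.6]{JSS} follow at once.

\begin{corollary}\label{wN}
For regular spaces of countable tightness, $\omega D$-boundedness implies
$\omega N$-boundedness.
\end{corollary}

\begin{proof}
Such a space $X$ is countably compact. By theorem \ref{main} with $S=X$, each
countable nowhere dense set lies in a compact set of the form $\overline D$.
\end{proof}

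A space is \emph{discretely generated} if $x\in\overline B$ always implies
$x\in\overline D$ for some discrete $D\subset B$. For compact Hausdorff spaces,
the next statement is due to Dow, Tkachenko, Tkachuk and Wilson \cite{DTTW}.
As far as we recall, the countably compact case and its link with
fan-tightness already occur in the paper \cite{BS} of Bella and Simon.

\begin{corollary}\label{DG}
If a regular countably compact space has countable tightness, then it is
discretely generated.
\end{corollary}

\begin{proof}
If $x\in B$, take $D=\{x\}$. If $x\in\overline B\setminus B$, then $\{x\}$ is
nowhere dense in $\overline B$. Apply theorem \ref{main} to the space
$\overline B$, with $S=B$ and $A=\{x\}$.
\end{proof}

\section{From $\omega D$-bounded to $\omega$-bounded}

By theorems 4.1 and 4.7 of \cite{JSS}, a regular $\omega D$-bounded space $X$
is $\omega$-bounded if $L(X)<\cov(\mathcal M)$, and also if $t(X)=\omega$ and
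$\mathfrak b>\omega_1$. The first result is proved there with a generic filter.
The second is proved with free sequences and the ideal described in the
introduction, and isolated points are treated separately. We now obtain both,
in stronger forms, by repeating the construction of the previous section with
the members of an open cover in place of the complements of neighbourhoods.

For $f,g\in\omega^\omega$, we write $g\le^* f$ if $g(n)\le f(n)$ for all but
finitely many $n$. As usual, $\mathfrak b$ is the least size of an unbounded
subset of $(\omega^\omega,\le^*)$ and $\mathfrak d$ is the least size of a
cofinal one. Sets like the $D_f$ below appear in the proof of \cite[4.7]{JSS}.

\begin{lemma}\label{Df}
Let $X$ be regular, separable and not compact. Then there are
\begin{itemize}
\item an open cover $\mathcal U$ of $X$, closed under finite unions, with
$|\mathcal U|\le L(X)$,
\item for each $U\in\mathcal U$, a sequence $\langle x^U_n:n<\omega\rangle$ in
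$X\setminus U$ and a function $g_U\in\omega^\omega$,
\item for each $f\in\omega^\omega$, a countable discrete set $D_f\subset X$,
\end{itemize}
such that $x^U_n\in D_f$ whenever $g_U(n)\le f(n)$.
\end{lemma}

\begin{proof}
Take an open cover $\mathcal G$ with no finite subcover. By regularity, $X$ is
covered by at most $L(X)$ open sets, each having its closure inside a member of
$\mathcal G$. Let $\mathcal U$ consist of their finite unions. Then no member
of $\mathcal U$ is dense.

Fix a dense set $\{t_n:n<\omega\}$ and members $U_0\subset U_1\subset\cdots$ of
$\mathcal U$ with $t_n\in U_n$. For $U\in\mathcal U$ and $n<\omega$, the set
$U\cup U_n$ is not dense, so we can choose $g_U(n)$ with
$$x^U_n:=t_{g_U(n)}\notin U\cup U_n.$$
Put
$$D_f=\bigcup_{n<\omega}\big(\{t_i:i\le f(n)\}\setminus U_n\big).$$
Clearly $g_U(n)\le f(n)$ implies $x^U_n\in D_f$. The neighbourhood $U_m$ of
$t_m$ meets only the terms of this union with $n<m$, and these are finite. So
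$D_f$ is discrete.
\end{proof}

The hypotheses of the next two theorems pass to closed subspaces. In each case,
therefore, it suffices to derive a contradiction from the assumption that $X$
is separable and not compact. We do so with the objects given by lemma
\ref{Df}. Note that every compact subset of $X$ lies in a single member of
$\mathcal U$.

The first theorem includes \cite[4.1]{JSS}, because
$\cov(\mathcal M)\le\mathfrak d$; this inequality is consistently strict, see
\cite{Bl}. The use of $\mathfrak d$ here is the same as in the lower bound for
the character of far sets in \cite[3.2]{DH}.

\begin{theorem}\label{d}
If $X$ is regular and $\omega D$-bounded and $L(X)<\mathfrak d$, then $X$ is
$\omega$-bounded.
\end{theorem}

\begin{proof}
As $|\mathcal U|<\mathfrak d$, there is an $f$ such that $f\not\le^* g_U$ for
all $U\in\mathcal U$. So for each $U$ there is an $n$ with $g_U(n)\le f(n)$,
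and then $x^U_n\in D_f\setminus U$. Thus $\overline{D_f}$ is not compact, a
contradiction.
\end{proof}

The case $t(X)=\omega$ of the second theorem is \cite[4.7]{JSS}.

\begin{theorem}\label{b}
If $X$ is regular and $\omega D$-bounded and $t(X)^+<\mathfrak b$, then $X$ is
$\omega$-bounded.
\end{theorem}

\begin{proof}
For $U\in\mathcal U$, let $y^U$ be a cluster point of
$\langle x^U_n:n<\omega\rangle$. Then $y^U\notin U$, and $g_U\le^* f$ implies
$y^U\in\overline{D_f}$. Consequently, for every $\mathcal V\subset\mathcal U$
of size less than $\mathfrak b$, the set
$$K(\mathcal V)=\overline{\{y^U:U\in\mathcal V\}}$$
lies in some $\overline{D_f}$ and so is compact.

Let $\kappa=t(X)^+$. By recursion on $\alpha<\kappa$, choose
$W_\alpha\in\mathcal U$ with $K(\mathcal V_\alpha)\subset W_\alpha$, where
$\mathcal V_\alpha$ consists of the finite unions of the sets $W_\beta$,
$\beta<\alpha$. Put $\mathcal V=\bigcup_{\alpha<\kappa}\mathcal V_\alpha$.
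Since $\kappa$ is regular and exceeds $t(X)$, we have
$$K(\mathcal V)=\bigcup_{\alpha<\kappa}K(\mathcal V_\alpha)
\subset\bigcup_{\alpha<\kappa}W_\alpha.$$
But $|\mathcal V|\le\kappa<\mathfrak b$, so $K(\mathcal V)$ is compact and
hence lies in some $U\in\mathcal V$. Then $y^U\in K(\mathcal V)\subset U$, a
contradiction.
\end{proof}

We have not determined whether the bound in theorem \ref{d} is optimal.

\begin{problem}
Does ZFC prove that some regular $\omega D$-bounded space of Lindel\"of degree
$\mathfrak d$ fails to be $\omega$-bounded?
\end{problem}

\end{document}
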